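\documentclass[12pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}

\title{Exact relations between dileptons and photons from heavy-ion collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Relations between thermal dilepton and photon yields are derived which hold for arbitrary temperature and flow fields. For scale-invariant emission rates, a ratio of photon and dilepton moments measures an explicit space-time average of the transverse flow, without hydrodynamic calibration. For the $q\bar q$ dilepton rate, the dileptons determine the photon spectrum and its anisotropies, and a finite mass window gives optimal bounds on the photon moments. A fit with one effective temperature always gives a lower bound. If the temperature varies between 120 and 210 MeV, pairs of a single mass fix a photon moment to $\pm 8\%$.
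\end{abstract}

\section{INTRODUCTION}

Real and virtual photons leave the matter created in a heavy-ion collision without rescattering. Both spectra are therefore integrals of local emission rates over the same space-time history \cite{Shuryak}. It is natural to ask how far one of them determines the other when this history is unknown.

K\"ampfer, Gallmeister, Pavlenko and Gale \cite{KGPG} (cf.\ also \cite{GKP}) described the dilepton and photon data from lead beams at 158 A$\cdot$GeV by one thermal source with $T_{\rm eff}=170$ MeV and 4-volume $N_{\rm eff}=3.3\times10^4$ fm$^4$. To this end they replaced the temperature and velocity fields by averages. They also found that a fireball cooling from 210 to 120 MeV describes the dileptons equally well. The error of the replacement for a general evolution was left open.

Other work has likewise relied on models of the evolution. The photon-to-dilepton ratio \cite{Sinha} at equal transverse momenta reduces the model dependence, but strong flow spoils the cancellation \cite{Nayak}. The slope of the mass spectrum has been calibrated as a thermometer \cite{RvH,Churchill}. The closest recent work is that of Du and Heinz \cite{DH}, who extract radial flow from both spectra. They use a linear relation, fitted to hydrodynamic simulations, between the dilepton slope and the photon slope without flow. This relation is not universal: for the same fit windows its coefficient is 1.78 in \cite{DH} and 1.24 in the schematic fireball of \cite{Du}. The Kroll-Wada relation \cite{KW} is independent of the evolution, but it concerns internal conversion at pair masses $M\to0$, and not the annihilation continuum at $M\gtrsim1$ GeV.

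Here we remove the model of the evolution. We construct a weight for the pairs which transforms under boosts exactly like a moment of the photon spectrum. The flow then drops out of the comparison, and what remains is a classical moment problem in the temperature. The tools are standard: plane waves on velocity space \cite{Helgason} and the Markov-Krein theory of Chebyshev systems \cite{KS}. To our knowledge the resulting relations are new.

\section{ANALYSES OF THERMAL SPECTRA}

We assume that the matter is isotropic in its local rest frame. Let $u(x)$ be its 4-velocity and $\theta(x)=(T,\mu,\dots)$ its local state. Then
\begin{equation}
\frac{dN_{\gamma*}}{d^4Q}=\int d^4x\,R(Q\cdot u,M;\theta),\qquad
E\frac{dN_\gamma}{d^3q}=\int d^4x\,R_\gamma(q\cdot u;\theta),
\label{spectra}
\end{equation}
with $M^2=Q^2$. No symmetry or equation of motion is imposed on $u$ and $\theta$. We consider three nested groups of rates:
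(i) arbitrary non-negative rates;
(ii) scale-invariant rates, for which $R$ and $R_\gamma/T^2$ depend only on $E/T$ and $M/T$, with $E$ the rest-frame energy;
(iii) the $q\bar q$ Born rate in Boltzmann approximation, together with any scale-invariant photon rate.
Group (ii) contains the perturbative rates for massless particles at $\mu=0$ and fixed coupling. Group (iii) admits the complete leading-order photon rate \cite{AMY}. It also contains the rates used in \cite{KGPG},
\begin{equation}
R=A\,e^{-E/T},\qquad R_\gamma=B\,T^2e^{-E/T}\ln\left(1+\frac{cE}{T}\right),
\label{rates}
\end{equation}
where $A=5\alpha^2/(36\pi^4)$, $B=5\alpha\alpha_s/(18\pi^2)$ and $c=2.912/(4\pi\alpha_s)$ \cite{KLS}.

\subsection{An exact parameterization of the thermal source}

Fix a direction $\vec n$, put $n=(1,\vec n)$, and choose a real number $\sigma\ge2$. We define the photon moment and the weighted mass spectrum
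\begin{align}
G_\sigma(n)&=\int_0^\infty dE\,E^{\sigma-1}\left.E\frac{dN_\gamma}{d^3q}\right|_{q=En},
\label{G}\\
L_\sigma(n,M)&=M\int d^4Q\,\delta\big(M-\sqrt{Q^2}\big)\,
\frac{\epsilon^\sigma}{\pi Q^2}\,\frac{dN_{\gamma*}}{d^4Q},
\qquad \epsilon=\frac{Q^2}{2\,n\cdot Q},
\label{L}
\end{align}
and take both to be finite. $G_\sigma$ is the sum of $E^{\sigma-2}$ over the photons, per unit solid angle. It selects rest-frame energies of about $\sigma T$.

If the pair decayed isotropically into massless leptons, $\epsilon$ would be the energy of a lepton moving along $\vec n$, and $\epsilon^2/(\pi Q^2)$ its probability per unit solid angle. This only interprets the weight. Nothing is assumed about the actual polarization.

\begin{theorem}
For rates of group (i) and any fields $u(x)$, $\theta(x)$,
\begin{equation}
G_\sigma(n)=\int\frac{d^4x}{(n\cdot u)^\sigma}\,g_\sigma(\theta),\qquad
L_\sigma(n,M)=\int\frac{d^4x}{(n\cdot u)^\sigma}\,l_\sigma(M;\theta),
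\label{master}
\end{equation}
where $g_\sigma=\int_0^\infty dE\,E^{\sigma-1}R_\gamma(E;\theta)$ and
\begin{equation}
l_\sigma=\frac{2^{2-\sigma}M^{\sigma+2}}{\sigma-1}
\int_0^\infty d\eta\,\sinh\eta\,\sinh[(\sigma-1)\eta]\,R(M\cosh\eta,M;\theta).
\label{l}
\end{equation}
\end{theorem}

\begin{proof}
The integrands are non-negative, so the momentum integrals may be done at fixed $x$. For photons, substitute $E\to E/(n\cdot u)$.

For pairs, go to the local rest frame. There $n=(n\cdot u)(1,\vec e\,)$ with a unit vector $\vec e$. Let the pair have rapidity $\eta$ in this frame and move at the angle $\vartheta$ to $\vec e$. Then
\[
\epsilon=\frac{1}{n\cdot u}\,\frac{M}{2(\cosh\eta-\sinh\eta\cos\vartheta)},\qquad
d^4Q=M^3\sinh^2\!\eta\;dM\,d\eta\,d\Omega .
\]
The rate does not depend on the angles, and
\[
\int\frac{d\Omega}{(\cosh\eta-\sinh\eta\cos\vartheta)^{\sigma}}
=\frac{4\pi\sinh[(\sigma-1)\eta]}{(\sigma-1)\sinh\eta}.
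\]
This gives (\ref{master}) and (\ref{l}).
\end{proof}

The flow enters both observables through the same positive factor. Every inequality between the static quantities $g_\sigma$ and $l_\sigma$ therefore carries over to the spectra. Suppose that a mass weight $f$ satisfies $a\,g_\sigma\le\int(dM/M)\,f\,l_\sigma\le b\,g_\sigma$ for all states $\theta$ in the fireball. Then
\begin{equation}
a\,G_\sigma(n)\le\int\frac{dM}{M}\,f(M)\,L_\sigma(n,M)\le b\,G_\sigma(n)
\label{transfer}
\end{equation}
in every direction and for every flow. This includes hadronic rates, a running coupling and finite baryon density.

In group (ii), dimensional analysis shows that $g_\sigma/T^{\sigma+2}$ is constant and that $l_\sigma/T^{\sigma+2}$ depends only on $z=M/T$. If $\int l_\sigma\,dM/M$ is finite, we can write $l_\sigma/g_\sigma=\varphi_\sigma(z)/C_\sigma$ with $\int_0^\infty\varphi_\sigma\,dz/z=1$. Let $d\omega(T)\ge0$ be the contribution to $G_\sigma(n)$ from matter with temperature in $dT$. Then (\ref{master}) becomes
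\begin{equation}
G_\sigma=\int d\omega(T),\qquad
C_\sigma L_\sigma(M)=\int d\omega(T)\,\varphi_\sigma(M/T).
\label{omega}
\end{equation}
This is the exact counterpart of the common parameterization in \cite{KGPG}. The measure $\omega$, which depends on $n$ and $\sigma$, takes the place of $T_{\rm eff}$, $N_{\rm eff}$ and the mean flow.

In group (iii), put $\nu=\sigma-1$. The integral in (\ref{l}) equals $A[K_{\nu+1}(z)-K_{\nu-1}(z)]/2=A\nu K_\nu(z)/z$. With $\int_0^\infty z^\sigma K_{\sigma-1}(z)\,dz=2^{\sigma-1}\Gamma(\sigma)$ we obtain
\begin{equation}
\varphi_\sigma(z)=\frac{z^{\sigma+1}K_{\sigma-1}(z)}{2^{\sigma-1}\Gamma(\sigma)},\qquad
C_\sigma=\frac{g_\sigma}{2A\,\Gamma(\sigma)\,T^{\sigma+2}} .
\label{phi}
\end{equation}
For the rates (\ref{rates}),
\[
C_\sigma=\frac{\pi^2\alpha_s}{\alpha\,\Gamma(\sigma)}\int_0^\infty dt\,t^{\sigma-1}e^{-t}\ln(1+ct).
\]

\subsection{Photon spectra and anisotropies}

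Integrating (\ref{omega}) over the mass gives the sum rule
\begin{equation}
G_\sigma(n)=C_\sigma\int d^4Q\,\frac{\epsilon^\sigma}{\pi Q^2}\,\frac{dN_{\gamma*}}{d^4Q}.
\label{sumrule}
\end{equation}
Since $C_\sigma$ does not depend on $n$, the normalized azimuthal harmonics of the weighted photons equal those of the weighted pairs. This equality does not depend on the size or shape of the scale-invariant photon rate.

As an example, take $\sigma=4$, multiply by $n^\mu n^\nu$ and integrate over directions. The weight of a pair becomes the average of $p^\mu p^\nu$ over an isotropic decay. This tensor is traceless and its contraction with $Q_\mu Q_\nu$ is $M^4/4$, so it equals $(Q^\mu Q^\nu-g^{\mu\nu}M^2/4)/3$. Hence, with averages over all momenta,
\begin{equation}
\frac{\langle q_x^2-q_y^2\rangle_\gamma}{\langle q_\perp^2\rangle_\gamma}
=\frac{\langle Q_x^2-Q_y^2\rangle_{\gamma*}}{\langle Q_\perp^2+M^2/2\rangle_{\gamma*}} .
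\label{v2}
\end{equation}

For the rates (\ref{rates}) the photon spectrum can also be given point by point. For light-like $q$ define
\[
F(q)=\frac1\pi\int d^4Q\,\delta\big((Q-q)^2\big)\,\frac{dN_{\gamma*}}{d^4Q},
\]
which is the single-lepton spectrum for isotropic decays.

\begin{theorem}
For the rates (\ref{rates}) and any fields $u(x)$, $T(x)$,
\begin{equation}
E\frac{dN_\gamma}{d^3q}=\frac{\pi^2\alpha_s}{\alpha}\int_0^\infty\frac{d\lambda}{\lambda}\,
e^{-\lambda/c}\,\big[F(q)-F\big((1+\lambda)q\big)\big].
\label{pointwise}
\end{equation}
\end{theorem}

\begin{proof}
The vector $k=Q-q$ is light-like. It is future directed because $k\cdot Q=Q^2/2>0$. From $\int d^3k\,(2k^0)^{-1}e^{-k\cdot u/T}=2\pi T^2$ we get
\[
F(q)=2A\int d^4x\,T^2e^{-q\cdot u/T}.
\]
Now insert Frullani's integral $\ln(1+ct)=\int_0^\infty(d\lambda/\lambda)\,e^{-\lambda/c}(1-e^{-\lambda t})$ with $t=q\cdot u/T$ into $R_\gamma$, and use $B/(2A)=\pi^2\alpha_s/\alpha$.
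\end{proof}

\subsection{Transverse flow}

The unweighted mass spectrum does not depend on the flow. Comparing it with the photons therefore measures the flow, which is the idea of \cite{DH}. For moments the comparison can be made exact. We write $\sum$ for the integral over a spectrum, $u_\perp^2=u_x^2+u_y^2$, and $P_\lambda$ for the Legendre function.

\begin{theorem}
For rates of group (ii) with finite $m_\sigma=\int d^4Q\,M^{\sigma-2}R$,
\begin{equation}
\frac{\sum_\gamma q_\perp^{\sigma-2}}{\sum_{\gamma*}M^{\sigma-2}}
=D_\sigma\,\frac{\int d^4x\,T^{\sigma+2}\,P_{\sigma/2-1}(1+2u_\perp^2)}{\int d^4x\,T^{\sigma+2}},
\qquad
D_\sigma=\frac{2\pi^{3/2}\,\Gamma(\frac\sigma2)}{\Gamma(\frac{\sigma+1}2)}\,\frac{g_\sigma}{m_\sigma}.
\label{flow}
\end{equation}
The number $D_\sigma$ depends only on the rates. In group (iii), $D_\sigma=2C_\sigma/\sigma$.
\end{theorem}

\begin{proof}
The denominator on the left is $\int d^4x\,m_\sigma$, and both $m_\sigma$ and $g_\sigma$ are proportional to $T^{\sigma+2}$. The numerator is $\int d\Omega\,|\vec n_\perp|^{\sigma-2}G_\sigma(n)$. In terms of the rapidity $y$ and azimuth $\phi$ of $\vec n$ we have $|\vec n_\perp|=1/\cosh y$ and $d\Omega=dy\,d\phi/\cosh^2y$. By (\ref{master}) the numerator equals $\int d^4x\,g_\sigma J(\rho)$, where $u_\perp=\sinh\rho$ and
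\[
J(\rho)=\int dy\,d\phi\,(\cosh\rho\cosh y-\sinh\rho\cos\phi)^{-\sigma}.
\]
The rapidity and azimuth of $u$ have been absorbed by shifts of $y$ and $\phi$.

For light-like $n$, the function $(n\cdot X)^{-\sigma}$ solves the wave equation in $X$ and is homogeneous of degree $-\sigma$. On the hyperboloid $X^2=1$ it is therefore an eigenfunction of the Laplacian with eigenvalue $\sigma(\sigma-2)$. The metric there is $d\rho^2+\sinh^2\!\rho\,d\phi^2+\cosh^2\!\rho\,dy^2$. Integrating the eigenvalue equation over $y$ and $\phi$ gives
\[
J''+2\coth(2\rho)\,J'=\sigma(\sigma-2)\,J .
\]
In the variable $\cosh2\rho=1+2u_\perp^2$ this is Legendre's equation of degree $\sigma/2-1$. Regularity at $\rho=0$ implies $J=J(0)\,P_{\sigma/2-1}(\cosh2\rho)$, with $J(0)=2\pi\int dy\,(\cosh y)^{-\sigma}=2\pi^{3/2}\Gamma(\frac\sigma2)/\Gamma(\frac{\sigma+1}2)$. This proves (\ref{flow}).

In group (iii) the mass spectrum per unit 4-volume is $4\pi AM^2TK_1(M/T)$. Hence $m_\sigma=2^{\sigma+1}\pi A\,\Gamma(\frac\sigma2)\Gamma(\frac\sigma2+1)\,T^{\sigma+2}$. The duplication formula $\Gamma(\frac{\sigma+1}2)\Gamma(\frac\sigma2+1)=2^{-\sigma}\sqrt\pi\,\Gamma(\sigma+1)$ and (\ref{phi}) give $D_\sigma=2C_\sigma/\sigma$.
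\end{proof}

Equation (\ref{flow}) needs no reference spectrum without flow, and it states which average of the flow is measured. For $\sigma=4$ the right side is $D_4(1+2\langle u_\perp^2\rangle)$, with the weight $T^6d^4x$. Larger $\sigma$ selects hotter matter and is more sensitive. For $\sigma=10$, a transverse velocity $\tanh\rho=0.3$ raises the ratio by a factor 4.0. For a boost-invariant source, (\ref{v2}) and (\ref{flow}) hold per unit rapidity.

\subsection{Time evolution effects in a finite mass window}

We now take rates of group (iii). The sum rule (\ref{sumrule}) involves all masses, whereas the Born rate is a reasonable approximation mainly for $M\gtrsim1$ GeV. No other weight avoids this. Indeed, suppose that two absolutely convergent weights both reproduce $G_\sigma(n)$ for all homogeneous sources with $u/T$ in an open set. Their difference then has a Laplace transform which vanishes on an open set, so it is zero almost everywhere.

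A finite window does, however, give close bounds. Let the radiating matter have $T_{\min}\le T\le T_{\max}$ with $0<T_{\min}<T_{\max}$. We shall use
\begin{equation}
z^\nu K_\nu(z)=2^{\nu-1}\int_0^\infty dt\,t^{\nu-1}\,e^{-t-z^2/(4t)} .
\label{K}
\end{equation}
The function $\varphi_\sigma$ vanishes at $0$ and $\infty$. Let it take its largest value $\varphi_*$ at $z_*$, and define
\[
r=\frac{T_{\max}^2}{T_{\min}^2},\qquad
\xi=\frac{\ln r}{r-1},\qquad
S=\frac{e^{\xi-1}}{\xi},\qquad
M_*=z_*\sqrt\xi\;T_{\max}.
\]
The number $S$ is known as Specht's ratio \cite{Specht}.

\begin{theorem}
For every flow, temperature history, direction and $\sigma\ge2$,
\begin{equation}
\frac{C_\sigma}{\varphi_*}\,L_\sigma(n,M_*)\le G_\sigma(n)\le
S\,\frac{C_\sigma}{\varphi_*}\,L_\sigma(n,M_*).
\label{onebin}
\end{equation}
\end{theorem}

\begin{proof}
The left inequality follows from (\ref{omega}) and $\varphi_\sigma\le\varphi_*$.

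By (\ref{K}) and the Cauchy-Schwarz inequality, $\ln[z^\nu K_\nu(z)]$ is convex in $z^2$. Its slope at $z_*^2$ is $-1/z_*^2$, because $z^{\nu+2}K_\nu$ is stationary there. A convex function lies above its tangent, so
\[
\varphi_\sigma(z)\ge\varphi_*\,s\,e^{1-s},\qquad s=z^2/z_*^2 .
\]
For $M=M_*$ we have $\xi\le s\le r\xi$. The function $se^{1-s}$ has a single maximum and equals $1/S$ at both ends of this interval. Hence $\varphi_\sigma\ge\varphi_*/S$ throughout the fireball, which gives the right inequality.
\end{proof}

To locate $z_*$, put $w_\nu=zK_{\nu-1}/K_\nu$. Stationarity means $w_\nu=2$. The Bessel recurrence reads $w_\nu=z^2/(w_{\nu-1}+2\nu-2)$, and $w_\nu$ decreases with $\nu$ because $K_\nu$ is log-convex in $\nu$. Thus $z_*^2=2w_{\nu-1}+4\nu-4$ with $2\le w_{\nu-1}\le z_*^2/(2\nu-2)$. For $\nu>2$ this gives
\[
4\nu\le z_*^2\le4\nu+\frac{4}{\nu-2}.
\]
The table shows two examples. The first uses the temperature range of \cite{KGPG}. The last column is $(S-1)/(S+1)$, the relative half-width of the interval (\ref{onebin}).

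\begin{center}
\begin{tabular}{cccccc}
\hline
$T_{\min}$ [MeV] & $T_{\max}$ [MeV] & $\sigma$ & $M_*$ [GeV] & $S$ & half-width\\
\hline
120 & 210 & 15 & 1.16 & 1.166 & 7.7\%\\
150 & 300 & 10 & 1.23 & 1.264 & 11.7\%\\
\hline
\end{tabular}
\end{center}

In both cases $M_*$ lies in the intermediate-mass region, and $\sigma T$ ranges from about 1.5 to 3 GeV.

The same pairs constrain the anisotropies. At a fixed polar angle, let $v^\gamma$ and $v^{\gamma*}$ be the averages of $\cos m\phi$ with the weights $G_\sigma$ and $L_\sigma(M_*)$. By (\ref{omega}), both are averages over $T$ of one function $v(T)$, the harmonic of the contribution from temperature $T$. The ratio of the two probability distributions lies in some interval $[p,Sp]$ and has mean 1. Their total variation distance is therefore at most $(1-p)(Sp-1)/[p(S-1)]$. This is largest at $p=S^{-1/2}$, so
\begin{equation}
|v^\gamma-v^{\gamma*}|\le\frac{\sqrt S-1}{\sqrt S+1}\,\big[\sup v(T)-\inf v(T)\big].
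\label{vbound}
\end{equation}
The prefactor is below 0.04 and 0.06, respectively, in the two examples.

With several mass bins the optimal bounds can be found. Take $2k$ adjacent bins with edges $0<M_0<\dots<M_{2k}$. By (\ref{omega}) their contents are
\begin{equation}
Y_j=C_\sigma\int_{M_{j-1}}^{M_j}\frac{dM}{M}\,L_\sigma=\int d\omega\,\Phi_j,\qquad
\Phi_j(T)=\int_{M_{j-1}}^{M_j}\frac{dM}{M}\,\varphi_\sigma(M/T).
\label{bins}
\end{equation}

\begin{theorem}
Either the $Y_j$ determine $\omega$ uniquely, or they are reproduced by both of the following positive measures: $\omega_-$, concentrated at $k$ interior temperatures, and $\omega_+$, concentrated at $T_{\min}$, $T_{\max}$ and $k-1$ interior temperatures. In the latter case
\begin{equation}
\int d\omega_-\le G_\sigma(n)\le\int d\omega_+ ,
\label{sharp}
\end{equation}
and both bounds are attained by sources with the given $Y_j$.
\end{theorem}

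\begin{proof}
We first count zeros. Let $f\not\equiv0$ be a step function with $N$ sign changes, and let $h(T)=\int(dM/M)f(M)\varphi_\sigma(M/T)$. Setting $t=M^2\tau$ in (\ref{K}) gives
\[
h(T)\propto\frac1{T^2}\int_0^\infty d\tau\,\tau^{\nu-1}e^{-1/(4\tau T^2)}
\int_0^\infty dM\,M^{2\nu+1}f(M)\,e^{-\tau M^2},
\]
and the double integral converges absolutely. The inner integral is a Laplace transform from $M^2$ to $\tau$. The outer one is a Laplace transform from $1/(4\tau)$ to $1/T^2$. By Descartes' rule for Laplace transforms \cite{PS}, the number of real zeros of a transform, counted with multiplicity, does not exceed the number of sign changes of the transformed function. Applying the rule twice shows that $h$ has at most $N$ zeros in $T>0$.

In particular, a non-trivial combination of the $\Phi_j$ has at most $2k-1$ zeros, so the $\Phi_j$ form a Chebyshev system. For such a system of $2k$ functions, a boundary point of the cone of moments has a unique representing measure. An interior point has representations of the forms $\omega_-$ and $\omega_+$ \cite[Ch.~II]{KS}. This proves the first statement.

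By the same count, we can choose coefficients $a_j$ such that $h=1-\sum_j a_j\Phi_j$ has $2k$ prescribed zeros, counted with multiplicity. This $h$ belongs to the step function which equals $1-a_j$ in bin $j$ and $1$ on both sides of the window. Its number of sign changes is even and at most $2k+1$, hence at most $2k$. So $h$ has only the prescribed zeros, with exactly the prescribed multiplicities. Moreover, $h\to1$ for $T\to0$.

Prescribe double zeros at the temperatures of $\omega_-$. Then $h\ge0$ for all $T>0$, and
\[
G_\sigma-\int d\omega_-=\int(d\omega-d\omega_-)\,h=\int d\omega\,h\ge0 .
\]
Next prescribe simple zeros at $T_{\min}$ and $T_{\max}$ and double zeros at the interior temperatures of $\omega_+$. Then $h\le0$ on $[T_{\min},T_{\max}]$, and the upper bound follows in the same way. Finally, $\omega_\pm$ are realized by homogeneous pieces of matter at rest with suitable 4-volumes.
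\end{proof}

For $k=1$ the lower bound reads
\begin{equation}
G_\sigma\ge\frac{Y_1}{\Phi_1(T_{\rm eff})},\qquad\text{where}\quad
\frac{\Phi_2(T_{\rm eff})}{\Phi_1(T_{\rm eff})}=\frac{Y_2}{Y_1}.
\label{Teff}
\end{equation}
It does not involve $T_{\min}$ or $T_{\max}$. Thus a source with one temperature and any flow, if fitted to two adjacent bins of the weighted mass spectrum, never overestimates the photon moment.

The proof also applies with $z^{\sigma+1}K_1(z)$, suitably normalized, in place of $\varphi_\sigma$. It then gives optimal bounds on the mass moment in (\ref{flow}) from its parts in $2k$ adjacent bins.

For the Born dilepton rate, any window suffices in principle, even if the photon rate is not scale invariant.

\begin{theorem}
Let $R=Ae^{-E/T}$, and let $g_\sigma(T)$ be any positive continuous function on $[T_{\min},T_{\max}]$. For every mass window and every $\delta>0$ there is a step function $f$, supported in the window, for which (\ref{transfer}) holds with $a=1-\delta$ and $b=1+\delta$.
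\end{theorem}

\begin{proof}
It suffices to show that the functions $\int(dM/M)f\,\varphi_\sigma(M/T)$ are dense among the continuous functions of $T$. Suppose that a finite signed measure $\chi$ on $[T_{\min},T_{\max}]$ annihilates all of them. Then $\int d\chi(T)\,\varphi_\sigma(M/T)$ vanishes in the window, and by analyticity for all $M>0$. Integrating it with $M^{j-1}dM$ gives $\int d\chi\,T^j=0$ for $j=0,1,\dots$, so $\chi=0$. Density follows from the Hahn-Banach theorem.
\end{proof}

Since $\varphi_\sigma$ is bounded, such an $f$ may be replaced by its bin averages on any sufficiently fine binning, at an arbitrarily small cost in $\delta$. The two bounds in (\ref{sharp}) therefore approach each other as the bins are refined. Small $\delta$ will in general require oscillating weights, which amplify experimental errors. The bound (\ref{onebin}) is free of this problem.

\subsection{Background contributions and rate uncertainties}

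$G_\sigma$ and $L_\sigma$ are linear in the spectra, so hadron decays, open charm, Drell-Yan pairs and prompt photons are subtracted as usual. Because the weights are positive, parts of (\ref{onebin}) survive incomplete measurements. The upper bound remains valid if the photon integral is restricted to the measured range, or if some dilepton background is left unsubtracted. The lower bound remains valid if pairs are lost to acceptance cuts, or if some photon background is left unsubtracted.

The percentages in the table measure the effect of the unknown evolution at given rates. They do not include the uncertainty of the rates. Suppose that the true ratio $l_\sigma(M_*)/g_\sigma$ differs from that of group (iii) by a state-dependent factor between $\lambda_1$ and $\lambda_2$, for example through quantum statistics, QCD corrections or hadronic processes. By (\ref{master}), the lower bound in (\ref{onebin}) is then divided by $\lambda_2$ and the upper bound by $\lambda_1$.

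Beyond the Born level, internal conversion \cite{KW} gives $dN/dM\propto1/M$ at small masses. The integral in (\ref{sumrule}) then diverges logarithmically for massless leptons, and (\ref{transfer}) with a mass cut must be used instead. This tail does not affect the validity of (\ref{master}), or that of (\ref{flow}) for $\sigma>2$. Shear-viscous corrections to the rates and anisotropic pre-equilibrium emission lie outside our assumption (\ref{spectra}).

\section{CONCLUSIONS}

We have shown that a common description of thermal dileptons and photons needs neither averaged fields nor a model of the fireball. With the weight (\ref{L}), both signals contain the same Doppler factor for all locally isotropic rates. For the rates of \cite{KGPG}, the photon spectrum is the explicit transform (\ref{pointwise}) of the dilepton spectrum. For scale-invariant rates, the identity (\ref{flow}) measures transverse flow without the model calibration needed in \cite{DH,Du}.

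The bounds (\ref{onebin}) and (\ref{sharp}) give the size and sign of the error made by using one effective temperature. For temperatures between 120 and 210 MeV, the weighted pair yield at 1.16 GeV fixes the photon moment $G_{15}$ to $\pm8\%$. A joint description of these two quantities therefore tests mainly the emission rates, and says little about the spread of temperatures.

This bears on the difficulty of describing the direct-photon yield and elliptic flow together. At given rates, a change of the evolution can raise the photon moments or harmonics only within the margins (\ref{onebin}) and (\ref{vbound}), unless it also raises those of the intermediate-mass pairs. We have not made a comparison with data. It requires dilepton spectra differential in mass, transverse momentum and azimuth, measured for the same system and centrality as the photons.

\begin{thebibliography}{99}
\bibitem{Shuryak} E.V. Shuryak, Phys. Lett. B 78 (1978) 150.
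\bibitem{KGPG} B. K\"ampfer, K. Gallmeister, O.P. Pavlenko and C. Gale, arXiv:hep-ph/0102192.
\bibitem{GKP} K. Gallmeister, B. K\"ampfer and O.P. Pavlenko, Phys. Rev. C 62 (2000) 057901.
\bibitem{Sinha} B. Sinha, Phys. Lett. B 128 (1983) 91.
\bibitem{Nayak} J.K. Nayak, J. Alam, S. Sarkar and B. Sinha, arXiv:0705.1591.
\bibitem{RvH} R. Rapp and H. van Hees, Phys. Lett. B 753 (2016) 586.
\bibitem{Churchill} J. Churchill, L. Du, C. Gale, G. Jackson and S. Jeon, Phys. Rev. Lett. 132 (2024) 172301.
\bibitem{DH} L. Du and U. Heinz, arXiv:2505.20752.
\bibitem{Du} L. Du, arXiv:2609.25691.
\bibitem{KW} N.M. Kroll and W. Wada, Phys. Rev. 98 (1955) 1355.
\bibitem{Helgason} S. Helgason, Groups and Geometric Analysis, Academic Press, 1984.
\bibitem{KS} S. Karlin and W.J. Studden, Tchebycheff Systems, Interscience, 1966.
\bibitem{AMY} P. Arnold, G.D. Moore and L.G. Yaffe, JHEP 12 (2001) 009.
\bibitem{KLS} J. Kapusta, P. Lichard and D. Seibert, Phys. Rev. D 44 (1991) 2774.
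\bibitem{Specht} W. Specht, Math. Z. 74 (1960) 91.
\bibitem{PS} G. P\'olya and G. Szeg\H{o}, Problems and Theorems in Analysis II, Springer, 1976, Part V, Ch.~1.
\end{thebibliography}

\end{document}
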